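# Optimal stability for decorated merge trees: the interleaving distance is universal exactly over prime fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curry, Hang, Mio, Needham and Okutan proved that the interleaving distance on decorated merge trees is stable, and asked whether it is universal. We show that it is universal if and only if the coefficient field is prime. Over every field, we determine the optimal form of their stability inequality for pointwise finite trees. Over $\mathbb R$, $\mathbb C$ and the non-prime finite fields, the optimal bound can exceed theirs by a factor linear in the largest Betti number of a component, and this order is sharp. The same methods show that Lesnick's universality theorem for multiparameter persistence modules fails over every non-prime field, which answers an open question.

## 1. Introduction

### Setting

Fix a field $k$ with prime subfield $k_0$, and a degree $n\ge1$. Homology is singular homology.

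An object of $\mathbf{pVect}_k$ is a family $(V_s)_{s\in S}$ of vector spaces. A morphism is a map of sets $\mu:S\to S'$ together with linear maps $V_s\to V'_{\mu(s)}$. A *decorated merge tree* (DMT) is a functor $F:(\mathbb R,\le)\to\mathbf{pVect}_k$.

Equivalently, $F$ is a pair $(T,M)$. Here $T$ is the poset of pairs $(t,s)$ with $s$ an index of $F(t)$, and $M$ is a module over $T$, meaning a functor $T\to\mathbf{Vect}_k$. We call $t$ the height of $(t,s)$. We write $x+\varepsilon$ for the point above $x$ whose height is greater by $\varepsilon$.

An *$\varepsilon$-interleaving* of $(T,M)$ and $(T',N)$ consists of:

- order-preserving maps $\phi:T\to T'$ and $\psi:T'\to T$ that raise heights by $\varepsilon$ and whose composites are $x\mapsto x+2\varepsilon$;
- natural maps $\alpha_x:M(x)\to N(\phi x)$ and $\beta_y:N(y)\to M(\psi y)$ whose composites are the structure maps.

The *interleaving distance* $d_I$ is the infimum of such $\varepsilon$.

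A DMT is *pointwise finite* if every $F(t)$ is a finite family of finite-dimensional spaces. It is *tame* if, in addition, there is a finite set of critical values such that $F(t)$ is the empty family below all of them, and $F(s)\to F(t)$ is an isomorphism whenever $(s,t]$ contains none of them.

Call $f:X\to\mathbb R$ *admissible* if it is continuous and has locally connected sublevel sets. Its DMT is
$$D^k(f):\ t\longmapsto \big(H_n(C;k)\big)_{C\in\pi_0\{f\le t\}}.$$
A DMT isomorphic to one of these is *realizable*. Piecewise linear (PL) functions on compact polyhedra have tame DMTs. Writing $F_k=F\otimes_{k_0}k$, we have
$$D^k(f)\cong D^{k_0}(f)_k. \tag{1}$$

An extended pseudometric $d$ on isomorphism classes of realizable DMTs is *stable* if $d(D^k f,D^k g)\le\|f-g\|_\infty$ for all admissible $f,g$ with a common domain. The largest stable distance is
$$d_U(F,G)=\inf\sum_{i=1}^l\|f_i-g_i\|_\infty. \tag{2}$$
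The infimum is over chains with $F\cong D^kf_1$, $D^kg_i\cong D^kf_{i+1}$ and $D^kg_l\cong G$. Allowing only PL functions on compact polyhedra defines $d_U^{\rm PL}$. We say that $d_I$ is *universal* if $d_I=d_U$ on realizable DMTs.

### Previous results

The main theorem of Curry, Hang, Mio, Needham and Okutan [1] is the chain
$$\theta_I\ \le\ d_B\ \le\ d_I(D^kf,D^kg)\ \le\ \delta_I(f,g)\ \le\ \|f-g\|_\infty. \tag{3}$$
Here $\theta_I$ is the interleaving distance of the undecorated merge trees, $d_B$ is the decorated bottleneck distance, and $\delta_I$ is the persistent homotopy type distance. The last inequality applies when the domains agree. We use no property of $\delta_I$ other than (3). Section 7 of [1] raises the question whether $d_I$ is universal. Later work proves stability for decorated Reeb spaces [2], but to my knowledge this question has remained open.

Universality is known for undecorated merge trees [3, 4]. Extending work of d'Amico, Frosini and Landi [5], Lesnick [6] proved it for pointwise finite-dimensional one-parameter modules over any field, and for multiparameter modules over prime fields. The multiparameter case over other fields is listed as open in [7, Remarks 6.8] and in the 2026 survey [8].

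It is also known that interleaving distances can depend on the characteristic [9]. For two-parameter modules over a finite field, approximating the distance within a factor less than 3 is NP-hard [10].

### New results

**Theorem 1 (optimal stability).** Let $F,G$ be DMTs over $k_0$.

**(a)** If $F,G$ are $\varepsilon$-interleaved, there are a simplicial complex $X$ of dimension at most $n+1$ and admissible, simplexwise linear $f,g:X\to\mathbb R$ with
$$D^{k_0}f\cong F,\qquad D^{k_0}g\cong G,\qquad \|f-g\|_\infty\le\varepsilon.$$
If $F,G$ are tame, $X$ can be taken finite. In particular, the realizable DMTs over $k$ are exactly those isomorphic to some $F_k$.

**(b)** If $F,G$ are pointwise finite, then
$$d_0(F_k,G_k):=d_I(F,G)$$
depends only on the isomorphism classes of $F_k$ and $G_k$. For admissible functions with pointwise finite DMTs, (3) improves to
$$d_I(D^kf,D^kg)\ \le\ d_0(D^kf,D^kg)\ \le\ \delta_I(f,g).$$
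This is optimal for every pair: $d_0(F_k,G_k)$ is the infimum of $\delta_I(f,g)$ over all realizations of $F_k,G_k$. It is also the infimum of $\|f-g\|_\infty$ over realizations with a common domain.

**(c)** On tame realizable DMTs, $d_U^{\rm PL}=d_0$. On pointwise finite realizable DMTs, $\tfrac12d_0\le d_U\le d_0$.

**Theorem 2 (classification).**

**(a)** The distance $d_I$ is universal if and only if $k$ is a prime field.

**(b)** We have $d_I=d_U^{\rm PL}$ on tame realizable DMTs if and only if every finite system of polynomial equations over $k_0$ that is solvable in $k$ is solvable in $k_0$.

**Theorem 3 (size of the improvement).**

**(a)** On pointwise finite realizable DMTs whose vector spaces have dimension at most $r$, we have $d_0\le(8r+5)\,d_I$.

**(b)** Suppose $k$ contains an algebraic element of degree $e\ge2$ over $k_0$. For every integer $b\ge1$ there are tame realizable DMTs with
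$$d_I\le1,\qquad d_0\ge b+1.$$
They have at most two components at each height, and their vector spaces have dimension at most $4eb+2$. In particular, no inequality $d_U\le C\,d_I$ with a constant $C$ holds over $k$.

For modules over $\mathbb R^m$, interleavings use the shift by $(\varepsilon,\dots,\varepsilon)$. As in [6, 7], a distance is *stable in degree $i$* if it is bounded by $\|f-g\|_\infty$ on the degree-$i$ sublevel persistence modules of arbitrary functions $f,g:X\to\mathbb R^m$.

**Theorem 4 (multiparameter modules).** Let $m\ge2$.

**(a)** If $k$ is not prime, there are a distance $d$, stable in all degrees, and pointwise finite-dimensional modules $M,N$ with $d_I(M,N)\le1$ and $d(M,N)\ge3/2$. These modules are realizable in every positive degree. Under the hypothesis of Theorem 3(b), the ratio $d/d_I$ is unbounded on finitely presented realizable modules.

**(b)** Over every field, there are a distance $d$, stable in degree $0$, and finitely presented modules realizable in degree $0$, with $d_I\le1$ and $d\ge3$.

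Section 5 also reduces Hilbert's tenth problem over $\mathbb Q$ to approximating interleaving distances.

## 2. Realizing interleavings

We prove Theorem 1(a). Attaching cells for generators and relations follows the strategy of [6]. Here the components and their homology must be realized simultaneously.

Give $P=\mathbb R\times\{0,1\}$ the preorder
$$(s,i)\le(t,j)\iff s+\varepsilon|i-j|\le t.$$
As in [11], the interleaving is a functor $E:P\to\mathbf{pVect}_{k_0}$ that restricts to $F$ and $G$ on the two lines. Write $E(p)=(E(p,s))_{s\in S(p)}$.

We will label simplices by elements of $P$, so that each face of a simplex has a label at most that of the simplex. For a labelled complex $Y$, let $Y_p$ be the subcomplex of simplices with label at most $p$.

We use sets $\varnothing=Q_{-1}\subseteq Q_0\subseteq Q_1\subseteq Q_2\subseteq P$ with the following property.

> $(*)$ If $l\in\{0,1,2\}$ and $S(p)\ne\varnothing$, there is $p'\in Q_l$ with $p'\le p$ such that $E(p')\to E(p)$ is an isomorphism, and every $q\in Q_{l-1}$ with $q\le p$ satisfies $q\le p'$.

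In general, take $Q_0=Q_1=Q_2=P$. In the tame case, let $Q_0$ consist of the critical values on the two lines, and put
$$Q_{l+1}=\{(t+\varepsilon|i-j|,\,j):(t,i)\in Q_l,\ j\in\{0,1\}\}\qquad(l=0,1).$$
These sets are finite. To verify $(*)$, take for $p'$ the largest element of $Q_l$ that lies on the same line as $p$ and does not exceed $p$.

**Step 1: components.** For $q\in Q_0$ and $s\in S(q)$, take a vertex $v_{q,s}$ labelled $q$. It determines an element of $S(p)$ for every $p\ge q$.

For each $p\in Q_1$, consider every pair of these vertices that have labels at most $p$ and determine the same element of $S(p)$. Join the pair by a new path of two edges, labelled $p$.

For the resulting graph $\Gamma$, we have natural maps $\pi_0(\Gamma_p)\to S(p)$. They are surjective by $(*)$ with $l=0$, and injective by $(*)$ with $l=1$.

**Step 2: generators.** At $v_{q,s}$, attach one oriented triangulated $n$-sphere, labelled $q$, for each vector in a basis of $E(q,s)$. Call the result $Y$.

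Let $C$ be the component of $Y_p$ corresponding to $s\in S(p)$. Then $H_n(C;k_0)$ is naturally the direct sum of $H_n(C\cap\Gamma;k_0)$ and the space freely spanned by the attached spheres in $C$. Define
$$\rho:H_n(C;k_0)\to E(p,s)$$
to vanish on the first summand and to send each sphere to the image of its basis vector. These maps are natural in $p$. They are surjective by $(*)$ with $l=0$.

**Step 3: relations.** For each $p\in Q_2$ and each component $C$ of $Y_p$, choose a basis of $\ker\rho$.

The integral homology of $C$ is free, and $k_0$ is prime. Hence each basis vector is, up to a nonzero scalar, the image of an integral class. The Hurewicz map $\pi_n(C)\to H_n(C;\mathbb Z)$ is surjective: this always holds for $n=1$, and for $n\ge2$ the attached spheres generate. So the class is represented by a simplicial map from a triangulated $n$-sphere to $C$.

Attach the simplicial mapping cone of this map, and label the new simplices $p$. This requires no subdivision of $C$ [12, proof of Theorem 2C.5]. Let $X$ be the result of all these attachments. It has dimension at most $n+1$, and it is finite in the tame case.

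Up to homotopy, $X_p$ is obtained from $Y_p$ by attaching $(n+1)$-cells. Thus the components are unchanged, and the degree-$n$ homology of each component is divided by the span of the attaching classes. These classes lie in $\ker\rho$ by naturality. They span $\ker\rho$ by $(*)$ with $l=2$, because all labels of $Y$ lie in $Q_1$ and so $Y_{p'}=Y_p$. Therefore the componentwise homology of $p\mapsto X_p$ is isomorphic to $E$.

**Step 4: functions.** If a simplex $\sigma$ has label $(t,i)$, put $a_j(\sigma)=t+\varepsilon|i-j|$. Then
$$X_{(u,j)}=\{\sigma:a_j(\sigma)\le u\},\qquad |a_0(\sigma)-a_1(\sigma)|=\varepsilon.$$
Let $f$ and $g$ take the values $a_0(\sigma)$ and $a_1(\sigma)$ at the barycentre of $\sigma$. Extend them linearly over the barycentric subdivision. They are continuous, and $\|f-g\|_\infty\le\varepsilon$.

The set $\{f\le u\}$ is a polyhedral cell complex, so it is locally contractible. It deformation retracts onto the subcomplex spanned by the vertices of value at most $u$: shrink the other barycentric coordinates to zero and renormalize. That subcomplex is the subdivision of $X_{(u,0)}$. The inclusions $X_{(u,0)}\subseteq\{f\le u\}$ are natural in $u$, so $D^{k_0}f\cong F$. Likewise $D^{k_0}g\cong G$.

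The last assertion of Theorem 1(a) follows from (1) and the case $F=G$. ∎

## 3. Descent to the prime field

Fix a $k_0$-basis $(\lambda_j)$ of $k$. Let $M,N$ be pointwise finite-dimensional modules over a poset, with coefficients in $k_0$. Taking coefficients, every morphism $\alpha:M_k\to N_k$ has a unique expansion
$$\alpha=\sum_j\lambda_j\alpha_j,\qquad \alpha_j:M\to N, \tag{4}$$
in which only finitely many terms are nonzero at each point.

We need the following version of the classical Noether–Deuring theorem.

**Lemma 5.** If $M_k\cong N_k$, then $M\cong N$. The same holds for pointwise finite DMTs.

*Proof.* By [13, Theorem 1.1], every pointwise finite-dimensional module over a poset is a direct sum of indecomposables with local endomorphism rings. It suffices to show that the multiplicity in $M$ of each such indecomposable $Y$ is determined by $M_k$.

Choose a point $q$ with $Y(q)\neq0$. For modules $A,B$, let $H(A,B)$ be the image of
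$$\operatorname{Hom}(A,B)\to\operatorname{Hom}(A(q),B(q)).$$
By (4), $H(A_k,B_k)=H(A,B)\otimes k$.

The algebra $H(Y,Y)$ is finite-dimensional and local. Let $\Delta$ be its residue division algebra. Choose a nonzero $k_0$-linear functional on $\Delta$, and let $\tau$ be its pullback to $H(Y,Y)$. Consider the bilinear form
$$H(M,Y)\times H(Y,M)\to k_0,\qquad (v,u)\mapsto\tau(vu).$$

This form is block diagonal, with one block for each of the finitely many indecomposable summands of $M$ that are nonzero at $q$. A summand not isomorphic to $Y$ gives the zero block, because an endomorphism of $Y$ factoring through it cannot be invertible. A summand isomorphic to $Y$ gives a block of rank $\dim_{k_0}\Delta$, because the induced form on the division algebra $\Delta$ is nondegenerate.

So the rank of the form is $\dim_{k_0}\Delta$ times the multiplicity of $Y$. Extending scalars preserves the rank, and the rank of the extended form depends only on the isomorphism class of $M_k$. This proves the first statement.

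An isomorphism of DMTs over $k$ includes an isomorphism of the underlying trees. Use it to identify the trees, and apply the first statement. ∎

**Proof of Theorem 1(b).** Lemma 5 shows that $d_0$ is well defined. Together with (1), it gives
$$d_0(D^kf,D^kg)=d_I(D^{k_0}f,D^{k_0}g).$$
Interleavings survive extension of scalars, so $d_I\le d_0$. Applying (3) over $k_0$ gives $d_0\le\delta_I$. Theorem 1(a) gives both optimality statements. ∎

**Proof of Theorem 1(c).** Theorem 1(a) gives $d_U\le d_0$, and $d_U^{\rm PL}\le d_0$ in the tame case.

Conversely, take a chain (2) from $F_k$ to $G_k$ of finite total length $\ell$. Put $F_i=D^{k_0}f_i$ and $G_i=D^{k_0}g_i$. Inclusions of sublevel sets give a $\|f_i-g_i\|_\infty$-interleaving of $F_i$ and $G_i$.

For a PL chain, all these DMTs are pointwise finite. Lemma 5 gives $F\cong F_1$, $G_i\cong F_{i+1}$ and $G_l\cong G$. Hence $d_I(F,G)\le\ell$, which proves $d_U^{\rm PL}=d_0$.

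A general chain may pass through infinite-dimensional objects, to which Lemma 5 does not apply. We remove them by smoothing, as is done for one-parameter modules in [14].

The image of a morphism $(\mu,\alpha)$ out of $(V_s)_{s\in S}$ is the family indexed by $\mu(S)$ whose space at $s'$ is $\sum_{\mu(s)=s'}\alpha_s(V_s)$. For a DMT $E$ and $\sigma\ge0$, define
$$E^\sigma(t)=\operatorname{im}\big(E(t-\sigma)\to E(t+\sigma)\big).$$
This operation has four properties.

1. It commutes with extension of scalars.
2. An $\varepsilon$-interleaving of two DMTs restricts to an $\varepsilon$-interleaving of their smoothings.
3. The maps $E(t)\to E^\sigma(t+\sigma)$ and $E^\sigma(t)\subseteq E(t+\sigma)$ form a $\sigma$-interleaving of $E$ and $E^\sigma$.
4. If $E_k$ is $\sigma$-interleaved with a pointwise finite DMT, then $E^\sigma$ is pointwise finite. Indeed, $E_k(t-\sigma)\to E_k(t+\sigma)$ then factors through a finite family of finite-dimensional spaces.

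Take $\sigma=\ell/2$. Over $k$, each object of the chain is $\sigma$-interleaved with one of the two endpoints. So all $F_i^\sigma$ and $G_i^\sigma$ are pointwise finite. Lemma 5 now gives
$$F^\sigma\cong F_1^\sigma,\qquad G_i^\sigma\cong F_{i+1}^\sigma,\qquad G_l^\sigma\cong G^\sigma.$$
Property 2 yields $d_I(F^\sigma,G^\sigma)\le\ell$. Property 3 then yields $d_I(F,G)\le\ell+2\sigma=2\ell$. Thus $d_0\le2d_U$. ∎

## 4. Encoding linear algebra in interleavings

The construction in this section extends the constrained invertibility problems of [9, 10] from zero patterns of matrices to arbitrary filtrations.

A *system* consists of a $k_0$-vector space $V$, an integer $h\ge0$, and a finite or infinite sequence of pairs $(V^i_t,W^i_t)_{t\in\mathbb R}$, for $i=1,2,\dots$, of increasing families of subspaces of $V$. We require that:

- each family depends only on $\lfloor t\rfloor$ and is zero for $t<0$;
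- for $t\ge h$, both $V^i_t$ and $W^i_t$ equal a finite-dimensional subspace $Z^i$;
- $V=\sum_iZ^i$.

An *$\varepsilon$-solution over $k$* is an automorphism $A$ of $V_k$ such that, after extending scalars,
$$AV^i_t\subseteq W^i_{t+\varepsilon},\qquad A^{-1}W^i_t\subseteq V^i_{t+\varepsilon}\qquad\text{for all }i,t. \tag{5}$$
These conditions force $AZ^i=Z^i$.

**Lemma 6.** Given a system and integers $B\ge1$ and $m\ge2$, there are pointwise finite DMTs $F,G$ and pointwise finite-dimensional $\mathbb R^m$-modules $M,N$, all over $k_0$, with the following property. For every field $k\supseteq k_0$ and every $0\le\varepsilon<B$, these statements are equivalent:

1. the system has an $\varepsilon$-solution over $k$;
2. $F_k$ and $G_k$ are $\varepsilon$-interleaved;
3. $M_k$ and $N_k$ are $\varepsilon$-interleaved.

All the vector spaces involved are subspaces of $V$, and the trees have at most two points at each height. If the sequence of pairs is finite, then $F,G$ are tame and $M,N$ are finitely presented.

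*Proof.* Put $L=h+2B$.

*The trees.* Both DMTs use the same tree. It has a trunk occupying the heights $[0,\infty)$. For each $i$, it has a branch occupying $[iL,(i+1)L)$, which joins the trunk at height $(i+1)L$.

At height $iL+t$ on branch $i$, give $F$ the space $V^i_t$ and give $G$ the space $W^i_t$. At height $u$ on the trunk, give both the space $\sum_{(i+1)L\le u}Z^i$. All structure maps are inclusions.

A solution $A$ gives an interleaving. Both tree maps are $x\mapsto x+\varepsilon$, and the linear maps are restrictions of $A$ and $A^{-1}$.

Conversely, let $(\phi,\psi,\alpha,\beta)$ be an $\varepsilon$-interleaving. The only point at height $\varepsilon$ lies on the trunk, so $\phi$ and $\psi$ map the trunk into itself. Let $x$ be the bottom point of branch $i$. Since $\psi\phi(x)=x+2\varepsilon$ is still on that branch, $\phi(x)$ is not on the trunk. Hence $\phi(x)=x+\varepsilon$. It follows that $\phi$ is the shift by $\varepsilon$ everywhere, and the same holds for $\psi$.

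Taking unions along the trunk, $\alpha$ and $\beta$ give mutually inverse automorphisms $A,A^{-1}$ of $V_k$. By naturality, all $\alpha_x$ and $\beta_x$ are restrictions of these. For $0\le t\le h$ we have $t+\varepsilon<L$, so branch $i$ gives (5). The remaining values of $t$ follow at once.

*The modules.* For $a\in\mathbb R^m$, put
$$\mu_i(a)=\min(a_1-iL,\ a_2+iL,\ a_3,\dots,a_m),$$
$$M(a)=\sum_iV^i_{\mu_i(a)},\qquad N(a)=\sum_iW^i_{\mu_i(a)}.$$
The structure maps are inclusions. Only indices $i\le a_1/L$ contribute, so these spaces are finite-dimensional. For a finite system, the modules are extended from a finite integer grid, so they are finitely presented.

Shifting $a$ by $\varepsilon$ adds $\varepsilon$ to each $\mu_i(a)$. Hence a solution restricts to an interleaving.

Conversely, an interleaving induces mutually inverse automorphisms $A,A^{-1}$ of the common colimit $V_k$, and it consists of their restrictions. At $a=(t+iL,\,t-iL,\,t,\dots,t)$ we have $\mu_j(a)=t-|i-j|L$. So $M(a)=V^i_t$ and $N(a)=W^i_t$ whenever $t<L$. As before, $A$ satisfies (5). ∎

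Two kinds of pairs will be used repeatedly. Let $Z\subseteq V$ be finite-dimensional.

**Invariance constraint.** The pair with $V_t=W_t=Z$ for all $t\ge0$ imposes exactly $AZ=Z$, for every $\varepsilon\ge 0$.

**Inclusion constraint.** Given $U,U'\subseteq Z$, use the following pair.

| | $t<0$ | $0\le t<1$ | $1\le t<2$ | $2\le t<3$ | $t\ge3$ |
|---|---|---|---|---|---|
| $V_t$ | $0$ | $U$ | $U$ | $Z$ | $Z$ |
| $W_t$ | $0$ | $0$ | $U'$ | $U'$ | $Z$ |

For $1\le\varepsilon<3$, this pair imposes exactly $AZ=Z$ and $AU\subseteq U'$. Exchanging the rows imposes $AZ=Z$ and $A^{-1}U\subseteq U'$ instead.

Apply Lemma 6 with $B=3$ to a system made of these constraints. For both the DMTs and the modules, and over each field containing $k_0$, we obtain
$$d_I\le1\ \text{ if the constraints are satisfiable},\qquad d_I\ge3\ \text{ otherwise}. \tag{6}$$

## 5. The classification

**Proof of Theorem 2(a).** Stability gives $d_I\le d_U$. If $k=k_0$, Theorem 1(a) gives the reverse inequality.

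Now suppose that there is $\theta\in k\setminus k_0$. Let $V$ have the finite or countable basis $(e_c)_{c\in k_0\cup\{\infty\}}$. Require each coordinate line to be invariant. Thus $Ae_c=a_ce_c$, with every $a_c\ne0$.

For each $c\in k_0^\times$, add the inclusion constraint with
$$Z=\langle e_\infty,e_0,e_c\rangle,\qquad U=\langle e_\infty+e_0+e_c\rangle,\qquad U'=\{y\in Z:y_c=y_0-cy_\infty\}.$$
It says that
$$a_c=a_0-ca_\infty.$$

Over $k$, the constraints are satisfied by $a_\infty=1$ and $a_c=\theta-c$ for $c\in k_0$. Over $k_0$ they cannot be satisfied, because $c=a_0/a_\infty$ would give $a_c=0$.

By (6), the resulting pointwise finite DMTs satisfy $d_I(F_k,G_k)\le1$ and $d_0(F_k,G_k)\ge3$. They are realizable by Theorem 1(a), and Theorem 1(c) gives $d_U(F_k,G_k)\ge3/2$. ∎

In positive characteristic this system is finite, so the counterexample is tame. For Theorem 2(b) we encode arbitrary equations.

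**Lemma 7.** From a finite system of polynomial equations over $k_0$, one can effectively construct a finite system of invariance and inclusion constraints that is satisfiable over exactly the same extension fields.

*Proof.* Introduce variables for intermediate results, and give each multiplication its own three variables. We may then assume that the variables are $x_j,y_j,z_j$ for $1\le j\le s$, and that the equations are $z_j=x_jy_j$ for all $j$, together with affine-linear equations.

Put $q=3s$. Consider the block diagonal $q\times q$ matrix with blocks
$$\begin{pmatrix}1&x_j&z_j\\0&1&y_j\\0&0&1\end{pmatrix}.$$
The upper right entry of the inverse of the $j$th block is $x_jy_j-z_j$.

Define two linear subspaces of $V=\operatorname{Mat}_q(k_0)$.

- The subspace $\mathcal L$ consists of the block diagonal matrices with upper triangular $3\times3$ blocks, with all diagonal entries equal, that satisfy the affine-linear equations after homogenization by the common diagonal entry.
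- The subspace $\mathcal L'$ consists of the matrices in which the upper right entry of every diagonal block is zero.

After rescaling by the common diagonal entry, we see that the equations are solvable over $k$ exactly when there is an invertible $C\in\mathcal L_k$ with $C^{-1}\in\mathcal L'_k$.

For each column, require invariance of the subspace of $V$ consisting of matrices supported in that column. Also require invariance of the subspace of matrices with all columns equal. The automorphisms $A$ satisfying these constraints are exactly the left multiplications by invertible matrices $C$.

Finally, let $U$ be the line spanned by the identity matrix. Add the constraints $AU\subseteq\mathcal L$ and $A^{-1}U\subseteq\mathcal L'$, with $Z=V$. They say that $C\in\mathcal L_k$ and $C^{-1}\in\mathcal L'_k$. ∎

**Proof of Theorem 2(b).** By Theorem 1(c), we must decide when $d_I=d_0$ on tame realizable DMTs.

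If some finite polynomial system is solvable in $k$ but not in $k_0$, then Lemma 7 and (6) give a tame pair with $d_I\le1$ and $d_0\ge3$.

Suppose there is no such system. Let $(\phi,\psi,\alpha,\beta)$ be an $\varepsilon$-interleaving of $F_k,G_k$, where $F,G$ are tame. Expand $\alpha$ and $\beta$ as in (4). The module of a tame DMT is finitely generated, so only finitely many $\alpha_j$ and $\beta_j$ are nonzero.

The condition that $(\phi,\psi,\sum x_j\alpha_j,\sum y_j\beta_j)$ be an interleaving can be checked on generators. It is therefore a finite polynomial system over $k_0$. It has a solution in $k$, hence one in $k_0$. Thus $d_0\le d_I$. ∎

Lemma 7 and (6) also give the following.

**Corollary 8.** From a polynomial with integer coefficients, one can compute two tame DMTs over $\mathbb Q$ such that $d_I\le1$ if the polynomial has a rational zero, and $d_I\ge3$ otherwise. The same holds for finitely presented two-parameter modules.

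The preprint [15] states that no algorithm decides whether an integer polynomial has a rational zero. Granting that result, no algorithm computes either interleaving distance over $\mathbb Q$, or even returns a value between $d_I$ and $c\,d_I$ for a fixed $c<3$. Nothing else in this paper depends on [15].

## 6. The size of the improvement

### Proof of Theorem 3(b)

Let $\theta\in k$ have minimal polynomial $\chi\in k_0[z]$ of degree $e\ge2$. On the projective line with the zeros of $\chi$ removed, the line bundle $\mathcal O(1)$ is nontrivial over $k_0$ and becomes trivial over $k$. Our example is a finite-dimensional truncation of this phenomenon, although the proof uses only polynomial arithmetic.

Let $R=k_0[z]/(z^{2eb+1})$. Since $\chi(0)\ne0$, the element $\chi$ is a unit of $R$. For integers $j\ge0$, define subspaces of $R$ by
$$\mathcal V_j=\{u/\chi^j:\deg u\le ej\},\qquad \mathcal W_j=\{u/\chi^j:\deg u\le ej+1\},$$
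where $u$ ranges over polynomials. Set both equal to zero for $j<0$. The two families are increasing, and both equal $R$ for $j\ge2b$.

Take $V=R\oplus R$, which has dimension $4eb+2$. Our system consists of the pair
$$(\mathcal V_{\lfloor t\rfloor}\oplus0,\ \mathcal W_{\lfloor t\rfloor}\oplus0)$$
and the invariance constraints for
$$0\oplus R,\qquad\{(u,u):u\in R\},\qquad\{(u,zu):u\in R\}.$$
Any solution preserves these three subspaces and $R\oplus0$. It therefore has the form $A_1\oplus A_1$, where $A_1$ commutes with multiplication by $z$. So $A_1$ is multiplication by a unit $a$.

*Over $k$ there is a $1$-solution.* Take $a=z-\theta$. Then $a\mathcal V_j\subseteq\mathcal W_j$. Write $\chi=(z-\theta)\chi_1$, where $\deg\chi_1=e-1$. Since $a^{-1}=\chi_1/\chi$, we also have $a^{-1}\mathcal W_j\subseteq\mathcal V_{j+1}$.

*Over $k_0$ there is no $\varepsilon$-solution with $\varepsilon<b+1$.* Suppose that $a\in R^\times$ gives one. Since $1\in\mathcal V_0$ and $1,z\in\mathcal W_0$, there are $u,v,w\in k_0[z]$ such that, in $R$,
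$$a=\frac u{\chi^b},\qquad a^{-1}=\frac v{\chi^b},\qquad za^{-1}=\frac w{\chi^b},$$
with $\deg u\le eb+1$ and $\deg v,\deg w\le eb$.

The polynomials $zv$ and $w$ agree in $R$ and have degree less than $2eb+1$. They are therefore equal, and so $\deg v\le eb-1$.

Now $uv$ and $\chi^{2b}$ agree in $R$ and have degree at most $2eb$. Hence $uv=\chi^{2b}$ in $k_0[z]$, which forces $\deg u=eb+1$. But $\chi$ is irreducible, so every divisor of $\chi^{2b}$ has degree divisible by $e$. This is a contradiction.

Lemma 6 with $B=b+1$ gives tame DMTs with $d_I\le1$ and $d_0\ge b+1$. By Theorem 1, they are realizable and satisfy $d_U\ge(b+1)/2$. ∎

### Proof of Theorem 3(a)

We pass to subquotients, defined over $k_0$, on which the interleaving becomes an isomorphism. The construction of these subquotients adapts Bjerkevik's pruning [16].

Let $F=(T,M)$ and $G=(T',N)$ be DMTs over $k_0$ whose spaces have dimension at most $r$. Let $(\phi,\psi,\alpha,\beta)$ be an $\varepsilon$-interleaving of $F_k$ and $G_k$.

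**Reduction to one tree.** Put $M'=N\circ\phi$. The identity maps $M'(x)=N(\phi x)$ and the structure maps $N(y)\to N(y+2\varepsilon)=M'(\psi y)$ give an $\varepsilon$-interleaving of $(T,M')$ and $G$ over $k_0$. It therefore suffices to show that $(T,M)$ and $(T,M')$ are $(8r+4)\varepsilon$-interleaved over $k_0$.

For a $T$-module $Y$, write $Y[i](x)=Y(x+2i\varepsilon)$. Let $\eta:Y\to Y[1]$ be the structure morphism. We suppress shifts in composites. With this convention, $\eta$ commutes with all morphisms.

We have morphisms $\alpha:M_k\to M'_k$ and $\beta':M'_k\to M_k[1]$, where $\beta'_x=\beta_{\phi x}$. Both composites equal $\eta$. Put $X=M\oplus M'$ and
$$\gamma=\begin{pmatrix}0&\beta'\\ \eta\alpha&0\end{pmatrix}:X_k\to X_k[1].$$
Then $\gamma^2=\eta^2$. Expand $\gamma=\sum\lambda_j\gamma_j$ as in (4). Each $\gamma_j$ exchanges the two summands.

**The subquotient.** Define a decreasing sequence of submodules of $X$ by
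$$I_0=X,\qquad I_{i+1}(x)=\{v\in X(x):\gamma_jv\in\eta I_i(x)\text{ for all }j\}.$$
At each $x$, this iterates a fixed monotone operation on the subspaces of $X(x)$. Since $\dim X(x)\le2r$, the sequence has stabilized at $I:=I_{2r}$.

We claim that $\eta^i$ maps $X$ into $I_i[i]$. This follows by induction from the identity
$$\gamma_j(\eta^{i+1}u)=\eta(\eta^i\gamma_ju).$$
In particular,
$$\eta^{2r}X\subseteq I[2r]. \tag{7}$$

Next define an increasing sequence of submodules of $I$ by
$$K_0=I\cap\ker\eta^2,\qquad K_{i+1}(x)=K_i(x)+\Big\{w\in I(x):\eta w\in\sum_j\gamma_jK_i(x)\Big\}.$$
For the same reason, this sequence has stabilized at $K:=K_{2r}$. Induction gives $\eta^{i+2}K_i=0$, so
$$\eta^{2r+2}K=0. \tag{8}$$

All these submodules respect the decomposition $X=M\oplus M'$. Write $I/K=\overline M\oplus\overline{M'}$ accordingly.

**The isomorphism.** Define an endomorphism $\Theta_j$ of $I/K$ by
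$$\Theta_j[v]=[w],\qquad\text{where }w\in I(x)\text{ and }\eta w=\gamma_jv.$$
Such a $w$ exists because the sequence $I_i$ has stabilized. Its class is independent of the choices of $v$ and $w$ because the sequence $K_i$ has stabilized. The maps $\Theta_j$ are natural in $x$, and they exchange the two summands.

Put $\Theta=\sum\lambda_j\Theta_j$, which is a finite sum at each point. For $v\in I_k(x)$, there are $w,w'\in I_k(x)$ with
$$\eta w=\gamma v,\qquad \eta w'=\gamma w,\qquad \Theta^2[v]=[w'].$$
Then $\eta^2w'=\gamma^2v=\eta^2v$, so $w'-v\in(K_0)_k(x)$. Hence $\Theta^2$ is the identity, and $\overline M_k\cong\overline{M'}_k$. Lemma 5 gives $\overline M\cong\overline{M'}$ over $k_0$.

**The interleaving.** By (7) and (8), powers of $\eta$ induce morphisms
$$M\to\overline M[2r],\qquad \overline M\to M[2r+2],$$
both of whose composites are $\eta^{4r+2}$. The same holds for $M'$.

Composing through the isomorphism $\overline M\cong\overline{M'}$ and its inverse gives morphisms $M\to M'[4r+2]$ and $M'\to M[4r+2]$. Their composites are $\eta^{8r+4}$. This is an $(8r+4)\varepsilon$-interleaving over $k_0$. ∎

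## 7. Multiparameter modules

**Proof of Theorem 4(a).** Define $d$ on isomorphism classes of $\mathbb R^m$-modules by the chain formula (2). Allow the empty chain, arbitrary functions to $\mathbb R^m$, and any homological degree in each link. Then $d$ is stable in all degrees.

Each link is obtained from an interleaving over $k_0$ by extending scalars. Lemma 5 holds over any poset. So the smoothing argument of Section 3 applies unchanged, using diagonal shifts. For pointwise finite-dimensional $M,N$ over $k_0$, it gives
$$d(M_k,N_k)\ge\tfrac12\,d_I(M,N). \tag{9}$$

By Lesnick's lifting construction [6, §5], every $\mathbb R^m$-module over a prime field is a sublevel persistence module in any prescribed positive degree. Hence so is its extension to $k$.

Apply Lemma 6 to the system in the proof of Theorem 2(a). By (6) and (9), we obtain realizable modules with $d_I\le1$ and $d\ge3/2$.

The systems in the proof of Theorem 3(b) give finitely presented realizable modules with $d_I\le1$ and $d\ge(b+1)/2$, for every $b$. ∎

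**Proof of Theorem 4(b).** Let $M$ be the degree-$0$ module of $f:X\to\mathbb R^m$. Let $S$ be the colimit over $a$ of the sets of path components of $\{f\le a\}$. For $s\in S$, let $U_s$ be the nonempty upset of those $a$ at which $s$ has a representative. Then
$$a\longmapsto\operatorname{im}\big(M(a)\to\operatorname{colim}M\big)$$
is the direct sum of the indicator modules $k[U_s]$.

Each $k[U_s]$ has endomorphism ring $k$. By Azumaya's theorem [17], a decomposition into summands with local endomorphism rings is unique. So $M$ determines the family $(U_s)$ up to reindexing.

Define $d(M,N)$ as the infimum of those $\varepsilon$ for which there is a bijection between the two families such that matched upsets satisfy
$$U+(\varepsilon,\dots,\varepsilon)\subseteq U',\qquad U'+(\varepsilon,\dots,\varepsilon)\subseteq U.$$
This is an extended pseudometric on the modules realizable in degree $0$. If $\|f-g\|_\infty\le\varepsilon$, inclusions of sublevel sets identify the two colimits and give such a bijection. Thus $d$ is stable in degree $0$.

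We now use a zero pattern of the kind that separates bottleneck and interleaving distances in [9, 18]. Take $V=k_0^3$ and impose
$$A_{23}=A_{32}=0,\qquad (A^{-1})_{22}=(A^{-1})_{33}=0.$$
Each condition is an inclusion constraint between coordinate subspaces, with $Z=V$. Over every field they are satisfied by
$$A=\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix},\qquad A^{-1}=\begin{pmatrix}-1&1&1\\1&0&-1\\1&-1&0\end{pmatrix}.$$
So the modules from Lemma 6, with $B=3$, satisfy $d_I(M_k,N_k)\le1$.

Every $M(a)$ is a coordinate subspace. Hence $M_k=\bigoplus_{s=1}^3k[U_s]$, where $U_s=\{a:e_s\in M(a)\}$. This is the degree-$0$ module of the natural map $\bigsqcup_sU_s\to\mathbb R^m$. Indeed, $\{x\in U_s:x\le a\}$ is star-shaped about $a$ if $a\in U_s$, and is empty otherwise. The same applies to $N_k$.

If $d(M_k,N_k)<3$, then some permutation matrix $A$ restricts to an $\varepsilon$-interleaving with $1\le\varepsilon<3$. By the proof of Lemma 6, this matrix satisfies the four constraints. Since $A^{-1}=A^{\mathsf T}$, its lower right $2\times2$ block vanishes. That is impossible for an invertible $3\times3$ matrix. Therefore $d(M_k,N_k)\ge3$. ∎

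**Remaining questions.** We have not determined whether the factor $\tfrac12$ in Theorem 1(c) can be removed. Nor have we determined whether $d_0/d_I$ is unbounded over fields such as $\mathbb F_p(t)$, in which the prime subfield is algebraically closed.
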